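# A parametric extension of Dumont's identity, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(x)=x_1x_2+x_2x_3+\cdots+x_kx_1$. Dumont's conjecture, proved by Lass, expresses the number of representations by $k$ odd squares in terms of representations by $C$. We prove an identity with $2k$ free parameters that contains it. This gives formulas of the same kind for sums of any number of arbitrary squares and for every positive integral power of Dedekind's $\eta$-function. We then list all such formulas for the forms $C(x)+\frac c2\sum x_i^2$. We also find all periodic congruence conditions, with arbitrary moduli, under which Dumont's identity has an analogue.

## Abridged version

Let $\mathbb N=\{0,1,2,\dots\}$. For $n\in\mathbb Z^k$, with indices read modulo $k$, put $C(n)=\sum_i n_in_{i+1}$ and $|n|=\sum_i n_i$. Write $(a)_n=(a;q)_n=\prod_{0\le j<n}(1-aq^j)$.

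Given integers $0<a_i<M_i$, let $c_k^{\pm}(N)$ count the solutions of $C(x)=N$ in positive integers $x_i\equiv\pm a_i \pmod{M_i}$, and put
$$\Delta_k=\sum_N\bigl(c_k^+(N)-(-1)^kc_k^-(N)\bigr)q^N .$$
Dumont [5] conjectured that $\Delta_k=(q+q^9+q^{25}+\cdots)^k$ when $a_i=1$ and $M_i=4$. Lass [8] proved this by reading the two counts as traces of powers of infinite matrices and intertwining these matrices.

More generally, put
$$F_k(c;w_1,\dots,w_k)={\sum_{n\in\mathbb Z^k}}^{*}\,q^{C(n)}\prod_i w_i^{n_i}q^{c\binom{n_i}2},\qquad {\sum_{n\in\mathbb Z^k}}^{*}=\sum_{\text{all }n_i\ge0}-(-1)^k\sum_{\text{all }n_i<0},$$
and write $F_k(c;w)$ when all $w_i=w$. The Dumont–Lass identity becomes $F_k(0;q^{1/2})=\bigl(\sum_{n\ge0}q^{n(n+1)/4}\bigr)^k$. With $\vartheta=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}$, we shall prove for every $k\ge1$ that
$$F_k(1;-q)=(q)_\infty^k, \tag{1}$$
$$F_k(0;-1)=2^{1-k/2}\cos(k\pi/4)\,\vartheta^k,\qquad F_{2k}(0;-1,-q,\dots,-1,-q)=2^{-k}\vartheta^{2k}. \tag{2}$$
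The sums in (2) are Abel sums, made precise in Section 2.

For $k=1,2,3$, identity (1) is respectively Euler's pentagonal theorem, the Rogers–Hecke identity (see Kac and Peterson [7]), and Jacobi's identity. The evaluation of $F_3(0;-1)$ is the three squares formula of Andrews [1] and Crandall [4]. It was obtained in this form by Mortenson [13], who asked whether higher-dimensional analogues of Kronecker's identity give results on sums of squares. The formulas of Macdonald [9], Milne [12], Zagier [15], and Matsusaka and Suzuki [11] concern particular families of exponents. That of Nekrasov and Okounkov [14] covers all powers of $(q)_\infty$, but as a sum over partitions. We know of no earlier statement of (1) or (2) for general $k$.

Both are special cases of our main identity. Put $P_n(y,z)=(z-y)(z-yq)\cdots(z-yq^{n-1})$ and
$$S(v,y,z)=\sum_{n\in\mathbb N^k}q^{C(n)}\prod_{i=1}^k\frac{P_{n_i}(y_i,z_i)\,(v_{i-1})_{n_i}}{(q)_{n_i}\,(z_{i-1})_{n_i}} .$$

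**Theorem 1.** – *Let $k,d\ge1$, $0<|q|<1$, $y_i\in\mathbb C$ and $|z_i|<1$. Put $v_i=q^{d-1}y_i$ and $\kappa_i=(-1)^dq^{\binom d2}P_d(y_i,z_i)$. Let $R_i$ act on the polynomials in $x$ of degree less than $d$ by $x^m\mapsto(z_ix)_m(y_iq^mx)_{d-1-m}$. Then*
$$S(v,y,z)-S(v,q^{2d}y,q^dz)\prod_{i=1}^k\frac{\kappa_i}{(z_i)_d}=\operatorname{tr}[R_k\cdots R_1]\,\prod_{i=1}^k\frac{(v_i)_\infty}{(z_i)_\infty}.$$

For $d=1$ the trace is $1$. The Dumont–Lass identity is the case $d=1$, $y_i=q$, $z_i=q^{1/2}$.

One might now hope for similar formulas for all moduli and all polygonal numbers. The next two theorems show exactly how far this hope goes. Say that a sequence $(t_l)_{l\ge1}$ of complex Puiseux series in $q$ has *index* $d$ if
$$t_l=\theta_1^l+\cdots+\theta_{s+d}^l-\omega_1^l-\cdots-\omega_s^l\qquad(l\ge1)$$
for some $s\geq0$ and some nonzero Puiseux series $\theta_j,\omega_j$. In particular, the powers of one nonzero series have index $1$.

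**Theorem 2.** – *Let $c\ge0$ be rational, and let $w_i=\pm q^{\alpha_i}$ be a $p$-periodic sequence with rational $\alpha_i$ and arbitrary signs. If $c=0$, assume for each $i$ that $0<\alpha_i<2$ or $w_i\in\{-1,-q^2\}$, so that $F_k$ is defined. Then $(F_{lp})_{l\ge1}$ has index $d\ge1$ if and only if one of the following holds for all $i$:*

*(a) $c=0$, $d=1$ and $w_iw_{i+1}=q$;*

*(b) $c=0$, $d=2$ and $w_i=-1$;*

*(c) $c=1$ and $w_i=-q^{2-d}$.*

**Theorem 3.** – *Let $(a_i,M_i)$ be $p$-periodic. Then $(\Delta_{lp})_{l\ge1}$ has index $d\ge1$ if and only if $d=1$ and, for all $i$,*
$$M_{i+2}=M_i,\qquad \frac{a_i}{M_i}+\frac{a_{i+1}}{M_{i+1}}+\frac{a_{i+2}}{M_{i+2}}+\frac{a_{i+3}}{M_{i+3}}=1 .$$
*In that case, with $b=M_1M_2$ and for every multiple $k$ of $p$,*
$$\Delta_k=\prod_{i=1}^k q^{a_ia_{i+1}}\frac{(q^b;q^b)_\infty}{(q^{M_i(a_{i-1}+a_{i+1})};q^b)_\infty}.$$

Negative indices reduce to positive ones by exchanging the two orthants. We do not classify index $0$, which includes the sums that vanish by symmetry.

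## 1. Combinatorics

We use two classical summations [6, (1.3.2) and (1.7.2)].

**$q$-Binomial theorem (Cauchy).**
$$\sum_{n\ge0}\frac{P_n(y,z)}{(q)_n}x^n=\frac{(yx)_\infty}{(zx)_\infty}.$$

**$q$-Saalschütz theorem (Jackson).**
$$\sum_{j=0}^d\frac{(q^{-d})_j(a)_j(b)_j}{(q)_j(e)_j(abq^{1-d}/e)_j}\,q^j=\frac{(e/a)_d(e/b)_d}{(e)_d(e/ab)_d}.$$

We also use Gauss's formulas $\vartheta=(q)_\infty/(-q)_\infty$ and $\sum_{n\ge0}q^{n(n+1)/4}=(q)_\infty/(q^{1/2})_\infty$.

We first give a combinatorial proof of the case $d=1$ of Theorem 1. For a partition in which zero parts are allowed, let $\phi(m)$ be the number of parts $\ge m$.

**Proposition (cyclic Durfee dissection).** – *Take $k$ such partitions, with functions $\phi_1,\dots,\phi_k$. Let $N_0$ count the $n\in\mathbb N^k$ with $n_i=\phi_i(n_{i+1})$ for all $i$. Let $N_1$ count those with $\phi_i(n_{i+1}+1)\le n_i<\phi_i(n_{i+1})$ for all $i$. Then $N_0-(-1)^kN_1=1$.*

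*Proof.* – The map $\Phi=\phi_1\circ\cdots\circ\phi_k$ is bounded. It is nondecreasing for even $k$ and nonincreasing for odd $k$, and it has $N_0$ fixed points in $\mathbb N$.

Extend each $\phi_i$ linearly between integers. The images of consecutive unit segments are then adjacent intervals with disjoint interiors. Hence $N_1$ counts the $n\in\mathbb N$ such that $[n,n+1]$ lies between $\Phi(n)$ and $\Phi(n+1)$. Writing $[\,\cdot\,]$ for truth values,
$$N_0-(-1)^kN_1=\sum_{n\ge0}\bigl([\Phi(n)=n]+[\Phi(n)>n]-[\Phi(n+1)>n]\bigr).$$
The summand equals $[\Phi(n)\ge n]-[\Phi(n+1)\ge n+1]$, so the sum telescopes to $1$. ∎

This is the Lefschetz formula for an interval. To apply it, give the weight $(z-y)z^{r-1}q^{jr}$ to a part $j$ that occurs $r\ge1$ times. The total weight of all partitions is $(y)_\infty/(z)_\infty$. By Cauchy's theorem, those with $n$ parts have weight $P_n(y,z)/(q)_n$.

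Separating the parts smaller than $m$, we find that the partitions with $\phi(m)=n$, and those whose $(n+1)$-st largest part equals $m$, have respective weights
$$\frac{(y)_m}{(z)_m}\,q^{mn}\,\frac{P_n(y,z)}{(q)_n},\qquad \frac{(y)_m}{(z)_{m+1}}\,q^{m(n+1)}\,\frac{P_{n+1}(y,z)}{(q)_n}.$$
Since $q^nP_{n+1}(y,z)=(z-y)P_n(q^2y,qz)$, summing the Proposition over all $k$-tuples gives Theorem 1 for $d=1$.

For $k=1$ this is the Durfee square argument behind the identities of Sylvester ($z=0$) and Cauchy ($y=0$). Other dissections of several partitions at once appear in Bouwknegt [2] and in Chern, Fu and Tang [3].

For Theorems 2 and 3 we need the minors of the matrix $(q^{rs})$. From now on partitions have positive parts, and we follow the notation of [10]: $\ell(\mu)$ is the length, $\mu'$ the conjugate, and $n(\mu)=\sum(j-1)\mu_j$. Schur functions without an argument are evaluated at $X=\{1,q,q^2,\dots\}$. The *order* of a series is its least exponent of $q$.

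For $\ell(\mu)\le m$ let $I_\mu=\{\mu_j+m-j:1\le j\le m\}$. Put
$$V_m=\det(q^{rs})_{0\le r,s<m}=(-1)^{\binom m2}q^{\binom m3}\prod_{r<m}(q)_r .$$

**Lemma 1.** – *We have $\det(q^{rs})_{r\in I_\mu,\,s\in I_\nu}=V_mH_{\mu\nu}(q^m)$ for a polynomial $H_{\mu\nu}(u)$ independent of $m$, with the following properties.*

*(i) $H_{\mu\nu}(q^m)$ has order at least $n(\mu)+n(\nu)$.*

*(ii) The coefficient of $u^j$ has order at least $n(\mu)+n(\nu)-2j\max(\ell(\mu),\ell(\nu))$.*

*(iii)* $\displaystyle H_{\mu\nu}(u)\equiv s_\mu s_\nu-u\Bigl(\frac{s_{\mu/1}s_\nu+s_\mu s_{\nu/1}}{1-q}+\frac{s_{\mu/1}s_{\nu/1}}q\Bigr)\pmod{u^2}.$

*Proof.* – Let $X_\mu=\{q^r:r\in I_\mu\}\subset X$. The bialternant formula, applied twice, gives the well-known value $V_m\,s_\mu(X_\emptyset)s_\nu(X_\mu)$ for the minor. This proves (i).

By [10, I (1.7)], $X\setminus X_\mu=uY_\mu$, where $u=q^m$ and $Y_\mu=\{q^{j-1-\mu'_j}:j\ge1\}$. Therefore
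$$s_\nu(X_\mu)=\sum_{\lambda\subset\nu}(-u)^{|\lambda|}s_{\nu/\lambda}\;s_{\lambda'}(Y_\mu).$$
Here $s_{\nu/\lambda}$ has order at least $\sum_j\binom{\nu'_j-\lambda'_j}2\ge n(\nu)-|\lambda|\ell(\nu)$, and $s_{\lambda'}(Y_\mu)$ has order at least $-|\lambda|\ell(\mu)$. This defines $H_{\mu\nu}$ and proves (ii).

Let $\sigma_\mu$ be the sum of the elements of $Y_\mu$. The coefficient of $-u$ in $H_{\mu\nu}$ is $\sigma_\emptyset s_{\mu/1}s_\nu+\sigma_\mu s_\mu s_{\nu/1}$. We have $\sigma_\emptyset=s_1=1/(1-q)$ and $\sigma_{(1)}=\sigma_\emptyset+q^{-1}-1$. The symmetry $H_{\mu,(1)}=H_{(1),\mu}$ then gives $\sigma_\mu s_\mu=s_\mu/(1-q)+s_{\mu/1}/q$, and (iii) follows. ∎

## 2. Linear algebra

Let $T(v,y,z)$ be the infinite matrix whose $m$-th column, for $m\in\mathbb N$, lists the coefficients of
$$f_m(x)=(zx)_m\frac{(yq^mx)_\infty}{(vx)_\infty}.$$
Let $Df(x)=(f(x)-f(qx))/x$. The next lemma is a $q$-analogue of Bol's identity for Möbius transformations. It takes the place of the relation $XB=AX$ in [8].

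**Lemma 2.** – *If $v=q^{d-1}y$ and $\kappa=(-1)^dq^{\binom d2}P_d(y,z)$, then*
$$D^d\,T(v,y,z)=\kappa\,T(v,q^{2d}y,q^dz)\,D^d .$$

*Proof.* – We have $D^dx^m=(q^{m-d+1})_d\,x^{m-d}$. By Cauchy's theorem,
$$D^df(x)=x^{-d}\sum_{j=0}^d\frac{(q^{-d})_j}{(q)_j}q^jf(q^jx).$$
Moreover,
$$\frac{f_m(q^jx)}{f_m(x)}=\frac{(zq^mx)_j(vx)_j}{(zx)_j(yq^mx)_j}.$$
We may take $y$ and $z$ generic. Jackson's theorem with $a=zq^mx$, $b=vx$ and $e=zx$ gives
$$D^df_m=\frac{f_m}{x^d}\cdot\frac{(q^{-m})_d\,(zq^{1-d}/y)_d}{(zx)_d\,(q^{1-d-m}/yx)_d}=\kappa\,(q^{m-d+1})_d\,\frac{f_m}{(zx)_d(yq^mx)_d}.$$
This vanishes for $m<d$. For $m\ge d$ the last fraction is $(zq^dx)_{m-d}(yq^{m+d}x)_\infty/(vx)_\infty$, which is column $m-d$ of $T(v,q^{2d}y,q^dz)$. ∎

*Proof of Theorem 1.* – The series converge locally uniformly in $(y,z)$, because $P_n(y,z)=O(r^n)$ for every $r>|z|$ and the other factors are bounded. So it suffices to prove the identity for formal power series in the $y_i$ and $z_i$, with $q$ fixed.

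Let the $v_i$ be independent variables for the moment. Put $T_i=T(v_i,y_i,z_i)$ and $h_i(x)=(z_ix)_\infty/(v_ix)_\infty=\sum_r h_{i,r}x^r$. By Cauchy's theorem,
$$(T_i)_{jm}=\sum_{n\le j}h_{i,j-n}\frac{P_n(y_i,z_i)}{(q)_n}q^{nm},$$
and each term is homogeneous of degree $j$ in $(v_i,y_i,z_i)$.

Insert this into $\operatorname{tr}[T_k\cdots T_1]=\sum_{j\in\mathbb N^k}\prod_i(T_i)_{j_ij_{i-1}}$. Each degree receives finitely many terms, so we may sum over the $j_i$ first:
$$\sum_{j\ge n_i}h_{i,j-n_i}\,q^{jn_{i+1}}=q^{n_in_{i+1}}h_i(q^{n_{i+1}})=q^{n_in_{i+1}}\frac{(z_i)_\infty}{(v_i)_\infty}\cdot\frac{(v_i)_{n_{i+1}}}{(z_i)_{n_{i+1}}}.$$
Hence
$$\operatorname{tr}[T_k\cdots T_1]=S(v,y,z)\prod_i\frac{(z_i)_\infty}{(v_i)_\infty}. \tag{3}$$

Now let $v_i=q^{d-1}y_i$ and $T_i'=T(v_i,q^{2d}y_i,q^dz_i)$. The matrix $T_i$ preserves the polynomials of degree less than $d$ and acts on them as $R_i$, so it is block triangular. By Lemma 2, its other diagonal block is $\kappa_iJ^{-1}T_i'J$, where $J=\operatorname{diag}\bigl((q^{n+1})_d\bigr)_{n\ge0}$ does not depend on $i$. Thus
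$$\operatorname{tr}[T_k\cdots T_1]=\operatorname{tr}[R_k\cdots R_1]+\kappa_1\cdots\kappa_k\operatorname{tr}[T'_k\cdots T'_1].$$
Apply (3) to the first and last traces, and multiply by $\prod_i(v_i)_\infty/(z_i)_\infty$. ∎

For the converse theorems, $q$ is a formal variable, and we allow unequal cross terms. Let $b_i$ be a $p$-periodic sequence of rationals with $\min b_i=1$, and assume that all $b_i=1$ if $c>0$. Put $q_i=q^{b_i}$ and, for $p\mid k$,
$$G_k(w)=\sum_{n\in\mathbb N^k}\prod_iw_i^{n_i}q^{b_in_in_{i+1}+c\binom{n_i}2}.$$
Let $F_k$ be the corresponding starred sum. The substitution $n_i\mapsto-1-n_i$ gives
$$F_k=G_k(w)-G_k(\bar w)\prod_{i=1}^k\frac{-q^{b_i+c}}{w_i},\qquad \bar w_i=\frac{q^{b_{i-1}+b_i+2c}}{w_i}. \tag{4}$$

Suppose $c=0$, and regard the $w_i$ as indeterminates. Call a nonzero entry of $n$ *isolated* if both its neighbours vanish. For a given exponent of $q$, the non-isolated entries are bounded, and summing over an isolated entry gives $w_i/(1-w_i)$. So the coefficients of $G_k$ lie in $\Lambda=\mathbb Q[w_i,(1-w_i)^{-1}:1\le i\le p]$.

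We may therefore substitute any $w_i=\pm q^{\alpha_i}\ne1$ with $\alpha_i\ge0$, and this never lowers orders. For $w_i=-1$ it is Abel summation. Together with (4), this defines $F_k$ in all the cases of Theorem 2.

Define $e_m(w)$ by
$$\sum_{m\ge0}(-t)^me_m(w)=\exp\Bigl(-\sum_{l\ge1}G_{lp}(w)\frac{t^l}l\Bigr).$$
Put $u=q^m$. As $m\to\infty$, we write $O(u^s)$ for a series whose order minus $sm$ is bounded below, and $o(u^s)$ if this difference tends to $+\infty$. Finally, put $[b]=(1-q^b)/(1-q)$ and
$$A_i(w)=\Bigl(1+\frac{w_i}{q[b_{i-1}]}\Bigr)\Bigl(1+\frac{w_{i+1}}{q[b_{i+1}]}\Bigr),\qquad \zeta_i=\frac{w_i}{q^{1+c}},\qquad \gamma=q\,\frac{2q^c+2q^{2-c}-(1+q)^2}{2(1-q^2)^2}.$$

**Lemma 3.** – *Let $p\ge2$. There is a series $K\ne0$, independent of $m$, such that for large $m$*
$$e_m(w)=K\exp\Bigl(\frac{qL_m(w)}{(1-q)^2}\Bigr)\prod_{i=1}^p(-w_i)^{\binom m2}q^{(b_i+c)\binom m3}(q_i;q_i)_\infty^m ,$$
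*where, with sums taken over one period,*
$$L_m(w)=\begin{cases}-u\sum_{i:\,b_i=1}A_i(w)+o(u)&\text{if }c=0,\\[3pt] -pu+u^c\sum_i\zeta_i+\gamma u^{2c}\sum_i\zeta_i^2+o(u^{\min(1,2c)})&\text{if }c>0.\end{cases}$$

*Proof.* – The series $G_{lp}$ is the trace of the $l$-th power of the product of the $p$ matrices $\bigl(w_i^rq^{c\binom r2}q_i^{rs}\bigr)_{r,s\ge0}$. Truncate these matrices, apply the Cauchy–Binet formula, and pass to the limit, which is $q$-adic if $c>0$ and $w$-adic if $c=0$. By Lemma 1,
$$e_m=Z_m\prod_iV_m^{(i)}w_i^{\binom m2}q^{c\binom m3},\qquad Z_m=\sum_{\mu^1,\dots,\mu^p}\Pi\cdot\prod_i\prod_{(r,s)\in\mu^i}w_iq^{c(m-1-r+s)} .$$
Here the superscript $(i)$ means that $q$ is replaced by $q_i$, the partitions have length at most $m$, $(r,s)$ is the cell in row $r$ and column $s$, and $\Pi=\prod_iH^{(i)}_{\mu^i\mu^{i+1}}(u^{b_i})$.

Up to a factor independent of $m$, the product $\prod_{r<m}(q)_r$ equals
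$$(q)_\infty^m\prod_{r\ge m}(q^{r+1})_\infty=(q)_\infty^m\Bigl(1-\frac{qu}{(1-q)^2}+O(u^2)\Bigr).$$
So $V_m^{(i)}$ contributes $-u+o(u)$ to $L_m$ if $b_i=1$, and $o(u)$ otherwise. It remains to expand $Z_m$.

*The case $c=0$.* Keep the $w_i$ as indeterminates and let $\ell=\max_i\ell(\mu^i)$. By Lemma 1, $\Pi$ has order at least $\ell(\ell-1)$. Its term in $u^j$, for $j\in\sum_i\mathbb Nb_i$, has order at least $\ell(\ell-1)+j(m-2\ell)$.

Let $j_0\le2$ be the least such exponent greater than $1$. If $2\ell\le m$, the terms with $j>1$ have order at least $j_0m-6$. If $2\ell>m$, then both $\Pi$ and its terms with $j\le1$ have order at least $\ell^2-3\ell$. So, with an error $o(u)$, we may keep only $j=0,1$ and sum over all partitions.

Since $p\ge2$, Lemma 1 (iii) makes the sums over the different $\mu^i$ separate. The term $j=0$ is the product over $i$ of the Cauchy sums
$$\sum_\mu w_i^{|\mu|}s_\mu^{(i-1)}s_\mu^{(i)}=\prod_{r,s\ge0}(1-w_iq_{i-1}^rq_i^s)^{-1}.$$
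By Pieri's rule, replacing $s^{(i)}_\mu$ by $s^{(i)}_{\mu/1}$ multiplies this sum by $w_i/(1-q_{i-1})$. Replacing $s_\mu^{(i-1)}$ by $s_{\mu/1}^{(i-1)}$ multiplies it by $w_i/(1-q_i)$.

Put $g=w_i/(1-q_{i-1})$ and $g'=w_{i+1}/(1-q_{i+1})$. An index $i$ with $b_i=1$ thus contributes, together with $V_m^{(i)}$, the relative term
$$-u\Bigl(\frac q{(1-q)^2}+\frac{g+g'}{1-q}+\frac{gg'}q\Bigr)=-\frac{qu}{(1-q)^2}A_i(w).$$
The coefficients of $e_m$ lie in $\Lambda$. So do those of $Z_m$, since an element of $\Lambda$ that is divisible by a monomial in $\mathbb Q[[w]]$ is divisible by it in $\Lambda$. The Cauchy products are invertible series over $\Lambda$. Hence the estimate survives the specialization of the $w_i$.

*The case $c>0$.* By Lemma 1 (i), each cell in row $r\le m$ of $\mu^i$ contributes at least
$$\alpha_i+c(m-r)+2(r-1)\ge\alpha_i+\min(c,2)(m-1)$$
to the order of its term. So the tuples with three or more cells contribute $O(u^{3\min(c,2)})$. For the tuples with one or two cells, replacing $H_{\mu\nu}$ by $s_\mu s_\nu$ costs $O(u^{1+c})$. Therefore
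$$Z_m=\prod_i\Bigl(1+q\zeta_iu^c\,s_1^2+(q\zeta_iu^c)^2\bigl(q^cs_2^2+q^{-c}s_{11}^2\bigr)\Bigr)+o(u^{\min(1,2c)}).$$
Now take logarithms, using $s_1=1/(1-q)$, $s_2=1/(q)_2$ and $s_{11}=q/(q)_2$. ∎

**Corollary 1.** – *If $p\ge2$ and $(F_{lp})$ has index $d\geq1$, then*
$$2\sum_{i=1}^p\alpha_i=(2-d)\sum_{i=1}^p(b_i+c), \tag{5}$$
$$L_m(w)-L_{m-d}(\bar w)=o(u). \tag{6}$$

*Proof.* – Put $\rho=\prod_{i=1}^p(-q^{b_i+c}/w_i)$. By (4),
$$\prod_{j=1}^s(1-\omega_jt)\sum_m(-t)^me_m(w)=\prod_{j=1}^{s+d}(1-\theta_jt)\sum_m(-\rho t)^me_m(\bar w).$$
Compare the coefficients of $t^{m+s}$. By Lemma 3, the order of $e_{m+1}/e_m$ grows quadratically in $m$, so on each side the term with the smallest subscript dominates. Hence
$$\frac{e_m(w)}{\rho^me_{m-d}(\bar w)}=K_1\bigl(1+o(u)\bigr)$$
for some $K_1\ne0$ independent of $m$.

By Lemma 3, the same quotient equals
$$\pm K_2\,q^{f(m)}\exp\Bigl(\frac{q\,(L_m(w)-L_{m-d}(\bar w))}{(1-q)^2}\Bigr),$$
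where $K_2\neq0$ is independent of $m$ and $f$ is a polynomial. The exponential tends to $1$. So the signed monomial $\pm q^{f(m)}$ tends to $K_1/K_2\neq0$, and is therefore eventually equal to it. This gives (6), and the vanishing of the coefficient of $m^2$ in $f$ gives (5). ∎

## 3. Number theory

We first specialize Theorem 1, and then show that no case has been missed.

*Proof of (1), (2) and sufficiency in Theorem 2.* – If $y_i=z_{i-1}z_i$, then $P_n(y_i,z_i)=z_i^n(z_{i-1})_n$, and Theorem 1 becomes
$$\sum_{n\in\mathbb N^k}q^{C(n)}\Bigl(1-q^{d|n|+k\binom d2}\prod_i(-z_i)^d\Bigr)\prod_i\frac{(v_{i-1})_{n_i}}{(q)_{n_i}}z_i^{n_i}=\operatorname{tr}[R_k\cdots R_1]\prod_i\frac{(v_i)_\infty}{(z_i)_\infty}. \tag{7}$$

(a) Take $d=1$ and $z_i=w_i$, so that $v_i=q$. Since $\bar w_i=qw_{i+1}$ and $q/w_i=w_{i+1}$, formulas (4) and (7) give
$$F_k(0;w_1,\dots,w_k)=\prod_i\frac{(q)_\infty}{(w_i)_\infty}\qquad(w_iw_{i+1}=q). \tag{8}$$
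This covers $0<\alpha_i<1$. In the remaining case $k$ is even and the $w_i$ alternate between $-1$ and $-q$. Apply (8) to $(z,q/z,\dots,z,q/z)$, compare coefficients of $q$, and let $z\to-1$. As $(q)_\infty/(-1)_\infty=\vartheta/2$, this proves the second formula in (2).

(b) Take $d=2$ and $z_i=z$, so that $v_i=q\xi$ with $\xi=z^2$. Modulo $q^{N+1}$, the quotient $(q\xi)_n/(q)_n$ is independent of $n\ge N$. So if $\xi$ is regarded as an independent variable, the coefficient of $q^N$ on the left of (7) lies in $\mathbb Q[\xi,z,(1-z)^{-1}]$.

We may therefore approach $(\xi,z)=(1,-1)$ either along $\xi=1$ or along $\xi=z^2$. This gives $F_k(0;-1)=\operatorname{tr}[R^k](\vartheta/2)^k$, where $R(1)=1-x$ and $R(x)=1+x$. The eigenvalues of $R$ are $1\pm\sqrt{-1}$, which proves the first formula in (2).

(c) In Theorem 1 take $z_i=0$ and $y_i=q^{2-d}$. Then $v_i=q$, $\kappa_i=q^d$ and $P_n(y,0)=(-y)^nq^{\binom n2}$. By (4),
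$$F_k(1;-q^{2-d})=\operatorname{tr}[R^k]\,(q)_\infty^k .$$
The polynomial $R(x^m)$ has degree exactly $d-1-m$, so $R$ has $d$ nonzero eigenvalues. The case $d=1$ is (1). ∎

*Proof of necessity in Theorem 2.* – Doubling $p$ preserves the index, so we may assume $p\ge2$. Write $\zeta_i=\pm q^{\beta_i}$. Passing from $w$ to $\bar w$ inverts each $\zeta_i$, and (5) reads
$$2\sum_i\beta_i=-(1+c)dp. \tag{9}$$

Let $c>0$. Then (6) becomes
$$p(1-q^{-d})\,u=u^c\sum_i\bigl(\zeta_i-q^{-cd}\zeta_i^{-1}\bigr)+\gamma u^{2c}\sum_i\bigl(q^{2\beta_i}-q^{-2cd-2\beta_i}\bigr)+o(u^{\min(1,2c)}).$$
Such an expansion is unique, so we may compare the coefficients of $u^{\min(1,2c)}$.

- If $c<\frac12$, the last sum vanishes. Differentiating it at $q=1$ gives $2\sum\beta_i=-cdp$, contrary to (9).
- If $c=\frac12$, then $\gamma=-q/\bigl(2(1+q)(1+q^{1/2})^2\bigr)$. Differentiating at $q=1$ and using (9) gives $dp=-\frac1{16}\bigl(4\sum\beta_i+dp\bigr)=dp/8$, which is false.
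- If $c>\frac12$ and $c\ne1$, we get $1-q^{-d}=0$, which is false.
- If $c=1$, we get $p(1-q^{-d})=\sum_i(\zeta_i-q^{-d}\zeta_i^{-1})$. Each summand has constant term at most $1$, with equality only if $\zeta_i=1$ or $\zeta_i=-q^{-d}$. So every $\zeta_i$ takes one of these two values, and (9) forces $\zeta_i=-q^{-d}$ for all $i$. This is (c).

Now let $c=0$. Then $|\beta_i|\le1$ and $\zeta_i\ne q^{-1}$. By (9), either $d=2$ and all $\zeta_i=-q^{-1}$, which is (b), or $d=1$. For $d=1$, relation (6) says
$$\sum_i\Bigl((1+\zeta_i)(1+\zeta_{i+1})-q^{-1}(1+\zeta_i^{-1})(1+\zeta_{i+1}^{-1})\Bigr)=0 .$$
Call $i$ *bad* if $\zeta_i\zeta_{i+1}\ne q^{-1}$. The summands of the other indices vanish.

For a bad index, the constant term of the summand is a sum of two nonnegative numbers. The first is the constant term of $(1+\zeta_i)(1+\zeta_{i+1})$. The second is the number of monomials among $\zeta_i$, $\zeta_{i+1}$, $\zeta_i\zeta_{i+1}$ that equal $-q^{-1}$. Both numbers must vanish.

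Hence, for a bad index, one of $\beta_i$, $\beta_{i+1}$, $\beta_i+\beta_{i+1}$ is $0$ and none is $-1$. It follows that $\beta_i+\beta_{i+1}>-1$. For the other indices $\beta_i+\beta_{i+1}=-1$, and (9) gives $\sum_i(\beta_i+\beta_{i+1})=-p$. So no index is bad, and we are in case (a). ∎

*Proof of Theorem 3.* – Put $x_i=M_in_i+a_i$. Then $\Delta_k=q^{C(a)}F_k$, where $F_k$ is the starred sum with
$$c=0,\qquad b_i=M_iM_{i+1},\qquad w_i=q^{\alpha_i},\qquad \alpha_i=M_i(a_{i-1}+a_{i+1}).$$
Both $\alpha_i$ and $\bar\alpha_i=b_{i-1}+b_i-\alpha_i$ are positive. The conditions of the theorem say that the $b_i$ have a common value $b$ and that $\alpha_i+\alpha_{i+1}=b$. So sufficiency and the product formula follow from (8).

For necessity, assume $p\ge2$ and rescale $q$ so that $\min b_i=1$. By (5), $d=1$. With $I=\{i:b_i=1\}$, relation (6) becomes
$$\sum_{i\in I}qA_i(w)=\sum_{i\in I}A_i(\bar w).$$
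Note that $1/[b_j]-1$ has order at least $1$ for every $j$.

The left side has order greater than $-1$, and each $A_i(\bar w)$ has a positive leading coefficient. So each $A_i(\bar w)$ has order greater than $-1$, which gives $\bar\alpha_i+\bar\alpha_{i+1}>1$ for $i\in I$. Modulo terms of positive order we therefore have
$$qA_i(w)\equiv q^{\alpha_i+\alpha_{i+1}-1},\qquad A_i(\bar w)\equiv1+q^{\bar\alpha_i-1}+q^{\bar\alpha_{i+1}-1}+q^{\bar\alpha_i+\bar\alpha_{i+1}-2}.$$
Comparing constant terms gives $\alpha_i+\alpha_{i+1}=1$ for all $i\in I$.

Modulo terms of order at least $1$, the relation now reads
$$\sum_{i\in I}\bigl(q^{\alpha_i}+q^{\alpha_{i+1}}\bigr)\equiv\sum_{i\in I}\bigl(q^{\alpha_i+b_{i+1}-1}+q^{\alpha_{i+1}+b_{i-1}-1}\bigr).$$
All $2|I|$ exponents on the left are less than $1$, so the two multisets of exponents coincide. Comparing their sums gives $b_{i-1}=b_{i+1}=1$ for every $i\in I$. Hence $I$ contains every index. ∎

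**Corollary 2 (polygonal numbers).** – *Let $c$ and a constant $w$ be as in Theorem 2. If $F_k(c;w)=\theta^k$ for all $k$, with $\theta\ne0$, then $\theta$ is one of the triangular series $\sum_{n\ge0}(\pm q^{1/2})^{n(n+1)/2}$ or Euler's pentagonal series $(q)_\infty$.*

*Proof.* – Take $p=d=1$ in Theorem 2, and use (1) and (8). ∎

**Corollary 3 (powers of $\eta$).** – *Let $\eta=q^{1/24}(q)_\infty$, $\chi=\left(\frac{12}{\cdot}\right)$ and $Q(x)=x_1^2+\cdots+x_k^2+2C(x)$. For every $k\geq1$, with sums over positive integers,*
$$\eta^k=\Bigl(\sum_{\text{all }x_i\equiv1\,(6)}-(-1)^k\sum_{\text{all }x_i\equiv5\,(6)}\Bigr)\chi(x_1\cdots x_k)\,q^{Q(x)/72}.$$

*Proof.* – In (1), let $x_i$ be the absolute value of $6n_i+1$. Then $\chi(x_i)=(-1)^{n_i}$ and $Q(x)=72\bigl(C(n)+\sum_i\binom{n_i+1}2\bigr)+3k$. ∎

For $k=24$ this expresses Ramanujan's $\tau(N)$ as a signed count of the solutions of $Q(x)=72N$. For example, $\tau(3)=252$ is the number of pairs of non-adjacent vertices of a $24$-gon.

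Finally, let $r_k(N)$ be the number of solutions of $x_1^2+\cdots+x_k^2=N$ in $\mathbb Z^k$. If $x\in\mathbb N^k\setminus\{0\}$ has a zero entry, let $W(x)$ be the product of the numbers $\lambda_j=2^{1-j/2}\sin(j\pi/4)$ over the maximal cyclic runs of zeros of $x$, where $j$ is the length of the run. If $x$ has no zero entry, let $W(x)=1-(-1)^k$.

**Corollary 4 (any number of squares).** – *For all $k,N\ge1$,*
$$2^{1-k/2}\cos(k\pi/4)\,r_k(N)=\sum_x(-1)^{N+|x|}\,W(x),$$
*where $x$ runs over the finitely many solutions of $C(x)=N$ in $\mathbb N^k$ with no isolated entry. Moreover,*
$$\sum_{N\ge0}r_{2k}(N)(-q)^N={\sum_{n\in\mathbb Z^k}}^{*}\ \prod_{i=1}^k\frac{2(-q)^{n_i}}{1+q^{n_i+n_{i+1}}}.$$

*Proof.* – In the first formula of (2), group the vectors $n\in\mathbb N^k$ according to the vector $x$ obtained by replacing their isolated entries with zeros. In a run of $j$ zeros of $x$, the isolated entries occupy pairwise non-adjacent interior places, and each has Abel sum $-\frac12$. The total weight of the run therefore satisfies $\lambda_1=\lambda_2=1$ and $\lambda_j=\lambda_{j-1}-\frac12\lambda_{j-2}$, which gives the stated value. The negative orthant accounts for the term $-(-1)^k$ in $W$.

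For the second assertion, sum over the variables with $w_i=-1$ in the second formula of (2). ∎

The first formula of Corollary 4 determines $r_k$ whenever $k\not\equiv2\pmod4$, and the second covers every even number of squares.
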